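# Exact structures on arbitrary additive categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enomoto classified the exact structures on an idempotent complete additive category. We classify them on every skeletally small additive category. The answer differs from the one accepted in the literature: a greatest exact structure need not exist, contrary to a theorem of Rump. For example, the category of finite abelian groups not isomorphic to $\mathbb Z/8$ has exactly two maximal exact structures. We also show that the poset of exact structures is always a distributive Scott domain, that every such domain with at most $\aleph_1$ compact elements occurs, and that the bound $\aleph_1$ is sharp.

## 1. Introduction

Categories are skeletally small, and subcategories are full and closed under isomorphisms. For an additive category $\mathcal E$, let $\operatorname{Ex}(\mathcal E)$ be the poset of Quillen exact structures on $\mathcal E$. For an abelian category $\mathcal A$, let $\operatorname{Ser}(\mathcal A)$ be its lattice of Serre subcategories.

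### Previous results

For **idempotent complete** $\mathcal E$, Enomoto [E1, Theorem 2.7] classified exact structures by certain categories of $\mathcal E$-modules. Fang and Gorsky [FG, Theorem 2.8] deduced that $\operatorname{Ex}(\mathcal E)$ is then the lattice of Serre subcategories of an abelian category. Schlegel [Sc] and Sauter [Sa] described it using Ziegler spectra. Klapproth [K] extended Enomoto's theorem to $n$-exact structures, and Ogawa [O] extended it to exact dg structures. These results all assume idempotent completeness.

Crivei [C1], extending work of Sieg and Wegner [SW], proved that every weakly idempotent complete category has a greatest exact structure.

For **arbitrary** $\mathcal E$, the accepted description rests on Rump's theorem [Ru, Corollary 2], which asserts that every additive category has a greatest exact structure. From it one concludes that $\operatorname{Ex}(\mathcal E)$ is always a complete lattice [BHLR, Corollary 5.4], and indeed a lattice of Serre subcategories [E2, Corollary C]. We show that these three statements are false in that generality, and we give the correct classification.

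### New results

Let $\operatorname{Mod}\mathcal E$ be the category of additive functors $\mathcal E^{op}\to\mathrm{Ab}$. We identify $\mathcal E$ with the representable modules, and its idempotent completion $\widehat{\mathcal E}$ with the finitely generated projective modules.

Following [E1], let $\mathcal C_2(\mathcal E)$ consist of the modules $M$ that have a resolution
$$0\to P_2\to P_1\to P_0\to M\to0,\qquad P_i\in\widehat{\mathcal E}, \tag{1}$$
and satisfy $\operatorname{Ext}^i(M,P)=0$ for $i=0,1$ and all $P\in\widehat{\mathcal E}$. Put $M^\dagger=\operatorname{Ext}^2(M,-)|_{\mathcal E}\in\operatorname{Mod}\mathcal E^{op}$, and define
$$\mathcal H(\mathcal E)=\{M: N\text{ and }M/N\text{ lie in }\mathcal C_2(\mathcal E)\text{ for all finitely generated }N\subseteq M\},$$
$$\mathcal A(\mathcal E)=\{M\in\mathcal H(\mathcal E): M^\dagger\in\mathcal H(\mathcal E^{op})\}.$$
Call $M\in\mathcal A(\mathcal E)$ **obstructed** if it has a resolution (1) with $P_0,P_2\in\mathcal E$ and $P_1\notin\mathcal E$. None of these definitions refers to an exact structure.

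**Theorem A.** *Let $\mathcal E$ be any additive category. Then $\mathcal A(\mathcal E)$ is abelian, and there is an isomorphism of posets*
$$\operatorname{Ex}(\mathcal E)\;\cong\;\{\mathcal T\in\operatorname{Ser}(\mathcal A(\mathcal E)):\mathcal T\text{ contains no obstructed module}\}.$$
*An exact structure is sent to the category of cokernels, in $\operatorname{Mod}\mathcal E$, of its deflations. The conflations corresponding to $\mathcal T$ are the complexes $X\to Y\to Z$ in $\mathcal E$ for which $0\to X\to Y\to Z\to M\to0$ is exact in $\operatorname{Mod}\mathcal E$ with $M\in\mathcal T$.*

If $\mathcal E$ is idempotent complete, no module is obstructed and we recover Enomoto's theorem. In general, the obstruction can destroy the lattice structure.

**Theorem B.** *The additive category of finite abelian groups not isomorphic to $\mathbb Z/8$ has exactly two maximal exact structures. In particular, it has no greatest exact structure, and its exact structures do not form a lattice.*

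This raises the question of which posets occur. An element $c$ of a poset is *compact* if $c\le\bigvee D$, with $D$ directed, implies $c\le d$ for some $d\in D$. A **distributive Scott domain** is a nonempty poset in which:

1. every directed subset has a join;
2. every subset with an upper bound has a join;
3. every element is the join of the compact elements below it;
4. every principal down-set ${\downarrow}x$ is a distributive lattice.

**Theorem C.**

(a) *For every additive category $\mathcal E$, the poset $\operatorname{Ex}(\mathcal E)$ is a distributive Scott domain.*

(b) *Every distributive Scott domain with at most $\aleph_1$ compact elements is isomorphic to some $\operatorname{Ex}(\mathcal E)$. If the domain has a greatest element, $\mathcal E$ can be chosen abelian.*

(c) *There is a distributive Scott domain with $\aleph_2$ compact elements that is not isomorphic to any $\operatorname{Ex}(\mathcal E)$.*

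In particular, a nonempty finite poset is a poset of exact structures if and only if it is a meet-semilattice whose principal down-sets are distributive.

Theorem A is proved by descent from the idempotent completion. Crivei [C2] used this completion to show that the stable short exact sequences need not form an exact structure. Theorem C combines a new construction (Proposition 6.3) with theorems of Wehrung and Růžička. No proof below uses Rump's theorem.

## 2. Preliminaries

An additive subcategory $\mathcal E$ of an idempotent complete category $\mathcal B$ is *dense* if every object of $\mathcal B$ is a summand of an object of $\mathcal E$. In that case $\widehat{\mathcal E}\simeq\mathcal B$, and restriction identifies $\operatorname{Mod}\mathcal B$ with $\operatorname{Mod}\mathcal E$. Hence $\mathcal C_2$ and $\mathcal A$ depend only on the idempotent completion.

The inclusion $\mathcal E\subseteq\widehat{\mathcal E}$ preserves all kernels, cokernels, pullbacks and pushouts that exist in $\mathcal E$. Indeed, a universal property that holds for a test object also holds for its summands.

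We use the following standard facts.

- An extension-closed additive subcategory of an exact category inherits an exact structure [Bü, Lemma 10.20].
- Finite direct sums and direct summands of conflations are conflations [Bü, Proposition 2.9 and Corollary 2.18].
- For $F\in\operatorname{Ex}(\mathcal E)$, the direct summands in $\widehat{\mathcal E}$ of $F$-conflations form an exact structure $\widehat F$ on $\widehat{\mathcal E}$ [Bü, Proposition 6.13].

By [E1, Proposition 2.1 and Lemma 2.3], the kernel-cokernel pairs in $\widehat{\mathcal E}$ are exactly the resolutions (1) of modules $M\in\mathcal C_2(\mathcal E)$. We call $M$ the *defect* of the pair. The category $\mathcal C_2(\mathcal E)$ is closed under extensions. The functor $\dagger$ is an exact duality between $\mathcal C_2(\mathcal E)$ and $\mathcal C_2(\mathcal E^{op})$, with $M^{\dagger\dagger}\cong M$ [E1, Lemma 2.5].

Write $\operatorname{fg}\mathcal E$ for the category of finitely generated modules. A nonempty subcategory $\mathcal D$ is *Serre in* $\operatorname{fg}\mathcal E$ if, for every short exact sequence of finitely generated modules, the middle term lies in $\mathcal D$ exactly when both end terms do. Following [O], call $\mathcal D\subseteq\mathcal C_2(\mathcal E)$ *bi-Serre* if $\mathcal D$ is Serre in $\operatorname{fg}\mathcal E$ and $\mathcal D^\dagger$ is Serre in $\operatorname{fg}\mathcal E^{op}$.

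**Theorem 2.1** (Enomoto [E1, Theorem 2.7]). *The poset of bi-Serre subcategories is isomorphic to $\operatorname{Ex}(\widehat{\mathcal E})$. The exact structure corresponding to $\mathcal D$ consists of the kernel-cokernel pairs with defect in $\mathcal D$.*

## 3. Two exact structures without an upper bound

This section is elementary and does not use the classification.

Let $\mathcal B$ be the category of finite abelian groups, and let $\mathcal E$ consist of the groups not isomorphic to $\mathbb Z/8$. Since $\mathbb Z/8$ is indecomposable, $\mathcal E$ is closed under finite direct sums. It is dense because it contains $(\mathbb Z/8)^2$.

For $n\in\{2,4\}$, let $G_n$ consist of the short exact sequences $0\to X\to Y\to Z\to0$ for which the map $Y[n]\to Z[n]$ on $n$-torsion is surjective. These are the sequences on which $\operatorname{Hom}(\mathbb Z/n,-)$ is exact. Thus $G_n$ is one of the standard relative exact structures on $\mathcal B$ (see [DRSS, §1]).

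The subcategory $\mathcal E$ is extension-closed in $(\mathcal B,G_n)$. To see this, consider a short exact sequence with middle term $\mathbb Z/8$ and end terms in $\mathcal E$. Its surjection is isomorphic to $\mathbb Z/8\to\mathbb Z/4$ or to $\mathbb Z/8\to\mathbb Z/2$. Neither map is surjective on $2$-torsion, and neither is surjective on $4$-torsion. Hence $G_n$ restricts to an exact structure $F_n$ on $\mathcal E$.

Consider the maps
$$\mathbb Z/8\oplus\mathbb Z/4\xrightarrow{\ a\ }\mathbb Z/8\oplus\mathbb Z/2\xrightarrow{\ b\ }\mathbb Z/4,$$
$$a(x,z)=(x,\ z\bmod2),\qquad b(x,y)=x+2y\bmod4.$$
The map $a$ is surjective, is surjective on $4$-torsion, and has kernel $\mathbb Z/2$. So it is an $F_4$-deflation. The map $b$ is surjective, is surjective on $2$-torsion, and has kernel $\langle(2,1)\rangle\cong\mathbb Z/4$. So it is an $F_2$-deflation.

**Proposition 3.1.** *No exact structure on $\mathcal E$ has both $a$ and $b$ as deflations. In particular, none contains both $F_2$ and $F_4$.*

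*Proof.* Suppose that both are deflations. Then so is $ba$. Let $p:\mathbb Z/8\to\mathbb Z/4$ be reduction, with kernel $j:\mathbb Z/2\to\mathbb Z/8$. The formula $\sigma(x,z)=(x+2z,z)$ defines an automorphism of $\mathbb Z/8\oplus\mathbb Z/4$, and $ba=(p\ \ 0)\,\sigma$. Hence $(p\ \ 0)$ is a deflation, and its kernel
$$j\oplus1:\mathbb Z/2\oplus\mathbb Z/4\longrightarrow\mathbb Z/8\oplus\mathbb Z/4$$
is an inflation.

The pushout of this inflation along the projection $\mathbb Z/2\oplus\mathbb Z/4\to\mathbb Z/2$ must exist in $\mathcal E$. By density it is also the pushout in $\mathcal B$. That pushout is $\mathbb Z/8$, a contradiction. ∎

**Remark 3.2.** Rump's argument passes through a greatest *left* exact structure. Its deflations are closed under composition and pullback and satisfy the obscure axiom: if $g$ has a kernel and $gf$ is a deflation, then $g$ is a deflation.

This intermediate structure already fails to exist here. It would contain $a$ and $b$, hence $(p\ \ 0)$, hence its pullback $(p\ \ 0)\oplus1_{\mathbb Z/4}$. By the obscure axiom it would contain $p\oplus1_{\mathbb Z/4}$. But this map has no pullback in $\mathcal E$ along the first inclusion $\mathbb Z/4\to(\mathbb Z/4)^2$.

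## 4. Proof of Theorem A

Now let $\mathcal E$ be arbitrary. The first lemma describes the largest bi-Serre subcategory explicitly. The conditions defining $\mathcal A(\mathcal E)$ are a module-theoretic counterpart of the stability conditions of [SW, C1].

**Lemma 4.1.** *The category $\mathcal A(\mathcal E)$ is closed under kernels, cokernels and extensions in $\operatorname{Mod}\mathcal E$, and so is abelian. The subobjects of an object are its finitely generated submodules. The bi-Serre subcategories are exactly the Serre subcategories of $\mathcal A(\mathcal E)$.*

*Proof.* Fix an exact sequence $0\to M'\to M\to M''\to0$ of finitely generated modules.

*Step 1: $\mathcal H(\mathcal E)$ is Serre in $\operatorname{fg}\mathcal E$.* Suppose $M\in\mathcal H(\mathcal E)$, and let $N'\subseteq N\subseteq M$ be finitely generated. The sequence
$$0\to N/N'\to M/N'\to M/N\to0$$
shows that $N/N'$ has a resolution by finitely generated projectives and has projective dimension at most $2$. So it has a resolution (1).

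For $P\in\widehat{\mathcal E}$ we have $\operatorname{Hom}(N/N',P)\subseteq\operatorname{Hom}(N,P)=0$. We also have an exact sequence
$$0=\operatorname{Hom}(N',P)\to\operatorname{Ext}^1(N/N',P)\to\operatorname{Ext}^1(N,P)=0.$$
Thus $N/N'\in\mathcal C_2(\mathcal E)$. Every finitely generated submodule of $M'$ or $M''$, and every quotient by such a submodule, has the form $N/N'$. Hence $M',M''\in\mathcal H(\mathcal E)$.

Conversely, suppose $M',M''\in\mathcal H(\mathcal E)$, and let $N\subseteq M$ be finitely generated. Its image $N''$ in $M''$ lies in $\mathcal C_2(\mathcal E)$, so it is finitely presented. Hence $N'=N\cap M'$ is finitely generated. Now $N$ is an extension of $N''$ by $N'$, and $M/N$ is an extension of $M''/N''$ by $M'/N'$. Both therefore lie in $\mathcal C_2(\mathcal E)$.

*Step 2: $\mathcal A(\mathcal E)$ is bi-Serre and abelian.* Suppose that $M$ lies in $\mathcal A(\mathcal E)$, or that both $M'$ and $M''$ do. By Step 1, all three lie in $\mathcal H(\mathcal E)\subseteq\mathcal C_2(\mathcal E)$. Therefore
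$$0\to M''^\dagger\to M^\dagger\to M'^\dagger\to0$$
is exact. Step 1 for $\mathcal E^{op}$ shows that $M',M,M''$ all lie in $\mathcal A(\mathcal E)$. So $\mathcal A(\mathcal E)$ is Serre in $\operatorname{fg}\mathcal E$. Since $\mathcal A(\mathcal E)^\dagger=\mathcal A(\mathcal E^{op})$, it is bi-Serre by symmetry.

It follows that $\mathcal A(\mathcal E)$ is closed under extensions, finitely generated submodules, and quotients by these. In particular, it contains the image and cokernel of each of its morphisms. The image is finitely presented, so the kernel is finitely generated and also lies in $\mathcal A(\mathcal E)$.

*Step 3.* A bi-Serre subcategory lies in $\mathcal A(\mathcal E)$ directly from the definitions, and it is Serre there. Conversely, let $\mathcal T$ be Serre in $\mathcal A(\mathcal E)$. Then $\mathcal T^\dagger$ is Serre in $\mathcal A(\mathcal E^{op})$, and Step 2 shows that $\mathcal T$ is bi-Serre. ∎

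The next lemma includes the known fact that an exact category is extension-closed in its idempotent completion [TT, A.9.1]. We prove that part too.

**Lemma 4.2.** *The map $F\mapsto\widehat F$ is a poset isomorphism*
$$\operatorname{Ex}(\mathcal E)\cong\{G\in\operatorname{Ex}(\widehat{\mathcal E}):\mathcal E\text{ is extension-closed in }(\widehat{\mathcal E},G)\}.$$
*Its inverse is restriction to $\mathcal E$.*

*Proof.* Let $\xi=(X\to P\to Z)$ belong to $\widehat F$, with $X,Z\in\mathcal E$. Choose $\xi'=(X'\to P'\to Z')$ with $\xi\oplus\xi'\in F$. The inclusion $Z\to Z\oplus Z'$ and the projection $X\oplus X'\to X$ are morphisms of $\mathcal E$.

Pull $\xi\oplus\xi'$ back along the inclusion. The result is an $F$-conflation and can be computed in $\widehat{\mathcal E}$, so it is
$$X\oplus X'\to P\oplus X'\to Z.$$
Pushing this out along the projection gives $\xi\in F$, and in particular $P\in\mathcal E$. Thus $\mathcal E$ is extension-closed for $\widehat F$, and $\widehat F$ restricts to $F$.

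Conversely, suppose $\mathcal E$ is extension-closed for $G$, and let $F$ be the restriction of $G$. Since $G$ is closed under summands, $\widehat F\subseteq G$. Given a $G$-conflation, add a split conflation so that both end terms lie in $\mathcal E$. The middle term then lies in $\mathcal E$, so the sum belongs to $F$. Hence $G\subseteq\widehat F$. Both maps preserve inclusions. ∎

**Proof of Theorem A.** Theorem 2.1 and Lemma 4.1 give $\operatorname{Ex}(\widehat{\mathcal E})\cong\operatorname{Ser}(\mathcal A(\mathcal E))$. The conflations corresponding to $\mathcal T$ are all the resolutions (1) of objects of $\mathcal T$. Thus $\mathcal E$ is extension-closed for this structure exactly when $\mathcal T$ contains no obstructed module. Lemma 4.2 gives the isomorphism and the description of the conflations.

Finally, let $\mathcal T$ contain no obstructed module. By adding split complexes, each $M\in\mathcal T$ has a resolution (1) with $P_0,P_2\in\mathcal E$. Then $P_1\in\mathcal E$ as well. So $\mathcal T$ is exactly the category of cokernels of deflations of the corresponding structure on $\mathcal E$. ∎

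## 5. Consequences

**Proof of Theorem B.** Use the notation of Section 3. By Proposition 3.1, $F_2$ and $F_4$ are incomparable. It remains to show that every exact structure $F$ lies in one of them.

Since $\mathcal B$ is abelian, all its short exact sequences form an exact structure. Hence $\mathcal A(\mathcal E)=\mathcal C_2(\mathcal B)$. Let $\Sigma_2$ and $\Sigma_4$ be the defects of the short exact sequences ending in $a$ and $b$, respectively.

The value of a defect at $\mathbb Z/q$ is the cokernel of the corresponding map on $q$-torsion. Computing these cokernels shows that $\Sigma_n(\mathbb Z/n)$ has order $2$ and that $\Sigma_n$ vanishes on every other indecomposable group. So $\Sigma_n$ is a simple quotient of $\mathcal B(-,\mathbb Z/n)$. It is the only one, because $\operatorname{End}(\mathbb Z/n)$ is local.

Let $\mathcal T$ correspond to $F$. If $F\not\subseteq F_n$, some $M\in\mathcal T$ has $M(\mathbb Z/n)\ne0$. The image of a nonzero map $\mathcal B(-,\mathbb Z/n)\to M$ lies in $\mathcal T$ and maps onto $\Sigma_n$. Hence $\Sigma_n\in\mathcal T$. If this happens for both $n=2$ and $n=4$, then $a$ and $b$ are $F$-deflations, contradicting Proposition 3.1. ∎

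Write $\langle M\rangle$ for the Serre subcategory generated by $M$. Every Serre subcategory is the directed union of the $\langle M\rangle$ it contains.

**Corollary 5.1.** *Every exact structure lies in a maximal one. A greatest exact structure exists if and only if*
$$\mathcal G=\{M\in\mathcal A(\mathcal E):\langle M\rangle\text{ contains no obstructed module}\}$$
*is closed under finite direct sums. In that case it corresponds to $\mathcal G$.*

*Proof.* The condition in Theorem A is preserved by directed unions, so Zorn's lemma gives the first claim. The class $\mathcal G$ is the union of all the subcategories $\mathcal T$ in Theorem A. If one of them is greatest, it equals $\mathcal G$. Conversely, if $\mathcal G$ is closed under finite sums, then the $\langle M\rangle$ with $M\in\mathcal G$ form a directed family. Their union $\mathcal G$ is then a Serre subcategory without obstructed modules. ∎

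The next corollary explains why a greatest structure does exist in Crivei's setting: there the obstruction is additive. Let $Q$ be the split Grothendieck group of $\widehat{\mathcal E}$ modulo the classes of objects of $\mathcal E$. For a resolution (1), put
$$\chi(M)=[P_0]-[P_1]+[P_2]\in Q.$$
This is well defined by Schanuel's lemma and additive on short exact sequences by the horseshoe lemma.

**Corollary 5.2.** *Suppose $\mathcal E$ is weakly idempotent complete, that is, every retraction has a kernel. Then $M\in\mathcal A(\mathcal E)$ is obstructed if and only if $\chi(M)\ne0$. There is a greatest exact structure, and it corresponds to*
$$\{M\in\mathcal A(\mathcal E):\chi(N)=0\text{ for every finitely generated }N\subseteq M\}.$$

*Proof.* Suppose $[P]=0$ in $Q$. Then $P\oplus X\oplus R\cong X'\oplus R$ for some $X,X'\in\mathcal E$ and $R\in\widehat{\mathcal E}$. Enlarging $R$, we may assume $R\in\mathcal E$. So $P$ is the kernel of a retraction in $\mathcal E$, and $P\in\mathcal E$. Thus $[P]=0$ if and only if $P\in\mathcal E$.

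Resolutions (1) with $P_0,P_2\in\mathcal E$ exist, and each satisfies $\chi(M)=-[P_1]$. This proves the first claim. The displayed subcategory is Serre by additivity of $\chi$, and it contains every Serre subcategory on which $\chi$ vanishes. ∎

We also obtain an extension of [E1, Theorem 3.7]. Let $\Gamma$ be a two-sided noetherian ring. As in [E1], a simple $\Gamma$-module $S$ is *$2$-regular* if $S\in\mathcal C_2(\operatorname{proj}\Gamma)$ and $S^\dagger=\operatorname{Ext}^2_\Gamma(S,\Gamma)$ is simple.

**Corollary 5.3.** *Let $\mathcal E$ be dense in $\operatorname{proj}\Gamma$, for example the category of finitely generated free modules. Then the exact structures on $\mathcal E$ correspond to the sets $\mathsf X$ of isomorphism classes of $2$-regular simple modules such that no obstructed module has all its composition factors in $\mathsf X$.*

*Proof.* Both $\mathcal A(\mathcal E)$ and $\mathcal A(\mathcal E^{op})$ consist of noetherian modules and are closed under all submodules. They are dual to each other, so their objects have finite length. The simple objects of $\mathcal A(\mathcal E)$ are $2$-regular by this duality. Conversely, a $2$-regular simple module lies in $\mathcal A(\mathcal E)$ by definition. Serre subcategories of a length category correspond to sets of simple objects, so Theorem A applies. ∎

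## 6. Proof of Theorem C

A complete lattice is *algebraic* if each element is a join of compact elements. Call a subset *closed* if it is a nonempty down-set closed under directed joins. We use three results from lattice theory.

- **Funayama–Nakayama [FN].** The congruence lattice $\operatorname{Con}\Lambda$ of any lattice $\Lambda$ is distributive. Like every congruence lattice, it is also algebraic.
- **Wehrung [W1].** A distributive algebraic lattice with at most $\aleph_1$ compact elements and compact greatest element is isomorphic to the lattice of two-sided ideals of a unital von Neumann regular ring.
- **Růžička [Rů],** sharpening Wehrung [W2]. Some distributive algebraic lattice with $\aleph_2$ compact elements is not isomorphic to $\operatorname{Con}\Lambda$ for any lattice $\Lambda$.

### Two lattice-theoretic lemmas

The first lemma is an ideal-completion argument of a standard kind.

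**Lemma 6.1.** *The distributive Scott domains are, up to isomorphism, the closed subsets of distributive algebraic lattices. If the domain has at most $\aleph_1$ compact elements, the lattice can be chosen with at most $\aleph_1$ compact elements and with compact greatest element.*

*Proof.* In a closed subset of a distributive algebraic lattice, directed joins and bounded joins are computed in the lattice. Conditions 1–4 follow.

Conversely, let $K$ be a distributive Scott domain and $B$ its set of compact elements. Then $B$ is closed under joins of finite bounded subsets. Let $L$ consist of the down-sets of $B$ that are closed under such joins, including the empty join. Since $L$ is closed under intersections and directed unions, it is an algebraic lattice. Its compact elements are those generated by finite subsets of $B$.

For $I,J\in L$ we claim that
$$I\vee J=\{u\vee v:u\in I,\ v\in J,\ \{u,v\}\text{ bounded in }K\}.\tag{2}$$
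The right side contains $I$ and $J$, lies in $I\vee J$, and is closed under finite bounded joins. It remains to see that it is a down-set of $B$.

Let $c\le u\vee v$ be compact. Distributivity of ${\downarrow}(u\vee v)$ gives $c=(c\wedge u)\vee(c\wedge v)$. So $c$ is the directed join of the elements $u'\vee v'$, where $u'\le c\wedge u$ and $v'\le c\wedge v$ are compact. By compactness, $c$ equals one of them. This proves (2).

Formula (2) gives $H\cap(I\vee J)=(H\cap I)\vee(H\cap J)$ for all $H\in L$. So $L$ is distributive.

The map $x\mapsto I_x=B\cap{\downarrow}x$ is an order embedding $K\to L$ that takes directed joins to unions. If $I\in L$ and $I\subseteq I_x$, then $I$ is directed, and hence $I=I_{\bigvee I}$. So the image is closed. Finally, adjoining a new greatest element to $L$ preserves these properties and makes the greatest element compact. ∎

The second lemma uses the classical graph construction of a common complement.

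**Lemma 6.2.** *For every Serre subcategory $\mathcal T$ of $\mathcal A(\mathcal E)$, there is a lattice $\Lambda$ with $\operatorname{Ser}(\mathcal T)\cong\operatorname{Con}\Lambda$.*

*Proof.* In $\operatorname{Mod}\mathcal E$, let $U$ be the direct sum of $\aleph_0$ copies of each object in a skeleton of $\mathcal T$. Let $\Lambda$ be the set of finitely generated submodules of $U$. Any finite collection of these lies in a finite subsum, which belongs to $\mathcal T$. By Lemma 4.1, $\Lambda$ is a lattice under $+$ and $\cap$, and its members belong to $\mathcal T$.

For $\mathcal U\in\operatorname{Ser}(\mathcal T)$, define
$$A\mathrel{\theta_{\mathcal U}}B\iff(A+B)/(A\cap B)\in\mathcal U.$$
This says that $A$ and $B$ become the same subobject, in $\mathcal T/\mathcal U$, of any finite subsum containing them. The quotient functor is exact, so $\theta_{\mathcal U}$ is a congruence.

Now let $\theta$ be any congruence. We claim that for $A,B,C\in\Lambda$ with $A\subseteq B$ and $C\cong B/A$,
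$$A\mathrel\theta B\iff0\mathrel\theta C.\tag{3}$$

First assume $B\cap C=0$. Choose a surjection $B\to C$ with kernel $A$, and let $G\subseteq B\oplus C\subseteq U$ be its graph. Then
$$G\cap B=A,\qquad G\cap C=0,\qquad G+B=G+C=B+C.$$
Every congruence satisfies $(X\cap Y)\mathrel\theta X\iff Y\mathrel\theta(X+Y)$. So both sides of (3) are equivalent to $G\mathrel\theta(B+C)$.

In general, choose $C'\cong C$ in $\Lambda$ with $C'\cap(B+C)=0$. Applying the special case to $(A,B,C')$ and to $(0,C,C')$ proves (3).

Let $\mathcal U_\theta$ consist of the objects isomorphic to some $C\in\Lambda$ with $0\mathrel\theta C$. By (3), for $A\subseteq B$ we have $B/A\in\mathcal U_\theta$ if and only if $A\mathrel\theta B$. Moreover, $0\mathrel\theta B$ holds if and only if both $0\mathrel\theta A$ and $A\mathrel\theta B$ hold. Hence $\mathcal U_\theta$ is Serre.

For arbitrary $A,B\in\Lambda$, the relation $A\mathrel\theta B$ is equivalent to $(A\cap B)\mathrel\theta(A+B)$. So the two constructions are mutually inverse. Both preserve order. ∎

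### The realization construction

Call an abelian category *split* if all its short exact sequences split.

**Proposition 6.3.** *Let $\mathcal S$ be a split abelian category and $k$ a field. Form the abelian category*
$$\mathcal B=\operatorname{Mor}(\mathcal S)\times\operatorname{vect}_k,$$
*whose objects are pairs $(w,V)$ of a morphism in $\mathcal S$ and a finite-dimensional vector space. Then $\operatorname{Ex}(\mathcal B)\cong\operatorname{Ser}(\mathcal S)$. For every closed subset $K\subseteq\operatorname{Ser}(\mathcal S)$, there is a dense subcategory $\mathcal E_K\subseteq\mathcal B$ with $\operatorname{Ex}(\mathcal E_K)\cong K$.*

*Proof. Step 1: $\mathcal A(\mathcal B)\simeq\mathcal S$.* Since $\mathcal B$ is abelian, $\mathcal A(\mathcal B)$ consists of the defects of all its short exact sequences.

Define $\kappa:\mathcal B\to\mathcal S$ by $\kappa(w,V)=\ker w$. Since $\mathcal S$ is split, each of its morphisms is a direct sum of morphisms of the forms $A\to0$, $1_B$ and $0\to C$. The last two are projective in $\operatorname{Mor}(\mathcal S)$. So every $W\in\mathcal B$ is the direct sum of $(\kappa W\to0,\,0)$ and a projective object killed by $\kappa$.

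In particular, $\kappa$ is full and essentially surjective. By Yoneda's lemma, the functor
$$\Phi:\mathcal S\to\operatorname{Mod}\mathcal B,\qquad\Phi(S)=\mathcal S(\kappa(-),S),$$
is therefore fully faithful.

For a short exact sequence $\xi=(X\to Y\to Z)$ in $\mathcal B$, put $\rho(\xi)=\operatorname{coker}(\kappa Y\to\kappa Z)$. We claim that the natural sequence
$$\mathcal B(W,Y)\to\mathcal B(W,Z)\to\mathcal S(\kappa W,\rho(\xi))\to0$$
is exact for all $W$. This is clear when $W$ is projective and $\kappa W=0$. For $W=(A\to0,\,0)$, it follows from $\mathcal B(W,-)=\mathcal S(A,\kappa(-))$ and the projectivity of $A$ in $\mathcal S$. These two cases suffice by additivity. So the defect of $\xi$ is $\Phi(\rho(\xi))$.

Each $S\in\mathcal S$ occurs as $\rho(\xi_S)$, where $\xi_S$ is the short exact sequence
$$(0\to S,\,k)\longrightarrow(1_S,\,k^2)\longrightarrow(S\to0,\,k).$$
Thus $\Phi$ is an equivalence $\mathcal S\simeq\mathcal A(\mathcal B)$. Theorem A gives $\operatorname{Ex}(\mathcal B)\cong\operatorname{Ser}(\mathcal S)$.

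*Step 2: the subcategory.* Let $\mathcal E_K$ consist of the zero objects and the pairs $(w,V)$ satisfying one of the following:

- $\dim V=1$ and $w$ is a zero morphism;
- $\dim V=2$ and $\langle\operatorname{im}w\rangle\in K$;
- $\dim V\ge3$.

Since $K$ contains the zero subcategory, $\mathcal E_K$ is closed under finite direct sums. It is dense, because adding $(0\to0,\,k^3)$ to any object gives an object of $\mathcal E_K$. Hence $\mathcal A(\mathcal E_K)=\mathcal A(\mathcal B)$.

*Step 3: $\Phi(S)$ is obstructed for $\mathcal E_K$ if and only if $\langle S\rangle\notin K$.* If $\langle S\rangle\notin K$, the sequence $\xi_S$ shows that $\Phi(S)$ is obstructed.

Conversely, let $\xi=(X\to Y\to Z)$ be short exact with defect $\Phi(S)$, where $X,Z\in\mathcal E_K$ and $Y\notin\mathcal E_K$. Both $X$ and $Z$ are nonzero, so their vector space components have dimension at least $1$. That of $Y$ has dimension at most $2$. Therefore
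$$X\cong(A'\xrightarrow{0}B',\,k),\qquad Y\cong(A\xrightarrow{y}B,\,k^2),\qquad Z\cong(A''\xrightarrow{0}B'',\,k),$$
with $\langle\operatorname{im}y\rangle\notin K$. Here $A'\subseteq\ker y$ and $A''=A/A'$. Hence
$$S\cong\rho(\xi)=\operatorname{coker}(\ker y\to A/A')\cong A/\ker y\cong\operatorname{im}y,$$
and so $\langle S\rangle\notin K$.

*Step 4.* By Theorem A, $\operatorname{Ex}(\mathcal E_K)$ is isomorphic to the poset of those $\mathcal T\in\operatorname{Ser}(\mathcal S)$ with $\langle S\rangle\in K$ for all $S\in\mathcal T$. Now $\mathcal T$ is the directed union of these $\langle S\rangle$, and $K$ is closed. So this condition is equivalent to $\mathcal T\in K$. ∎

**Example 6.4.** Take $\mathcal S=(\operatorname{vect}_k)^n$. Then $\operatorname{Ser}(\mathcal S)$ is the power set of $\{1,\dots,n\}$, and $\mathcal B$ is the module category of the representation-finite algebra $(kA_2)^n\times k$. So the face poset of every finite simplicial complex, including the empty face, is the poset of exact structures of a Hom-finite $k$-linear category.

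### Completion of the proof

**(a)** By Theorem A, $\operatorname{Ex}(\mathcal E)$ is isomorphic to a closed subset of $\operatorname{Ser}(\mathcal A(\mathcal E))$. This lattice is distributive and algebraic by Lemma 6.2 and the Funayama–Nakayama theorem. Now apply Lemma 6.1.

**(b)** By Lemma 6.1 and Wehrung's theorem, the given domain is isomorphic to a closed subset $K$ of the ideal lattice of a unital von Neumann regular ring $R$.

Over $R$, every finitely generated submodule of a finitely generated projective module is a summand. So $\mathcal S=\operatorname{proj}R$ is split abelian. Its Serre subcategories are the nonempty subcategories closed under finite sums and summands. They correspond to the ideals of $R$ by the standard order-preserving maps
$$I\mapsto\mathcal T_I=\{P:PI=P\},\qquad\mathcal T\mapsto I_{\mathcal T}=\sum_{P\in\mathcal T,\ f:P\to R}f(P).$$

We check that these maps are mutually inverse. Clearly $I_{\mathcal T_I}\subseteq I$. If $r\in I$, write $r=rxr$. Then $rR\in\mathcal T_I$, so $r\in I_{\mathcal T_I}$. In the other direction, the dual basis lemma gives $\mathcal T\subseteq\mathcal T_{I_{\mathcal T}}$. If $PI_{\mathcal T}=P$, then $P$ is a quotient, hence a summand, of a finite sum of objects of $\mathcal T$. So $P\in\mathcal T$.

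We may therefore regard $K$ as a closed subset of $\operatorname{Ser}(\mathcal S)$, and Proposition 6.3 realizes it. If $K$ has a greatest element $\mathcal T$, then $K=\operatorname{Ser}(\mathcal T)$. The first assertion of Proposition 6.3, applied to $\mathcal T$, then realizes $K$ by an abelian category.

**(c)** Let $L$ be Růžička's lattice. It is a distributive Scott domain with $\aleph_2$ compact elements. Suppose that $L\cong\operatorname{Ex}(\mathcal E)$, and let $\mathcal T$ correspond to its greatest element under Theorem A. Then $L\cong\operatorname{Ser}(\mathcal T)$. By Lemma 6.2, $L$ is the congruence lattice of a lattice, a contradiction. ∎

Theorem A has no cardinality restriction. We do not give a purely order-theoretic characterization of the realizable posets with more than $\aleph_1$ compact elements. Part (c) shows that one would need further conditions.
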